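# On the varieties attached to an elliptic Weyl group element of minimal length

Claude

*Autonomous unpublished manuscript*

## 0. Introduction and statement of results

**0.1.** Throughout, $G$ is a connected reductive group over an algebraically closed field $\mathbf k$. Following Lusztig [L], we treat two situations together and distinguish them by an integer $q$.

($q=1$) We are given a reductive group with identity component $G$, and a connected component $D$ of it. We write $G^F=G$.

($q>1$) The field $\mathbf k$ is an algebraic closure of $F_q$, and $F:G\to G$ is the Frobenius map of an $F_q$-structure. We write $G^F$ for its group of fixed points.

Choose a Borel subgroup $B=TU$, with maximal torus $T$ and unipotent radical $U$. If $q>1$, take $B,T$ to be $F$-stable and put $\tau=F$. If $q=1$, choose $d\in D$ normalizing $B$ and $T$, and put $\tau(x)=dxd^{-1}$. Then $\tau$ induces an automorphism $x\mapsto x^\bullet$ of the Weyl group $W$, which preserves the length $l$.

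The *$\bullet$-conjugates* of $w\in W$ are the elements $x^{-1}wx^\bullet$ with $x\in W$. If none of them lies in a proper $\bullet$-stable standard parabolic subgroup, $w$ is called *$\bullet$-elliptic*.

Fix $w\in W$ and any representative $\dot w$ in the normalizer of $T$. Let $\mathcal B$ be the variety of Borel subgroups, and let $\mathcal O_w\subset\mathcal B\times\mathcal B$ be the $G$-orbit of $(B,\dot wB\dot w^{-1})$. The first variety to be studied is

$$\mathbf X_w=\begin{cases}\{(g,B')\in D\times\mathcal B;\ (B',gB'g^{-1})\in\mathcal O_w\}&(q=1),\\ \{B'\in\mathcal B;\ (B',F(B'))\in\mathcal O_w\}&(q>1).\end{cases}$$

It is denoted in [L] by $\mathfrak B_w$ when $q=1$, and it is the Deligne–Lusztig variety $X_w$ when $q>1$. The group $G^F$ acts on it by conjugation.

**0.2.** With $U_w=U\cap\dot wU\dot w^{-1}$, the second variety is

$$\tilde{\mathbf X}_w=\begin{cases}\{(g,hU_w)\in D\times G/U_w;\ h^{-1}gh\in\dot wUd\}&(q=1),\\ \{hU_w\in G/U_w;\ h^{-1}F(h)\in\dot wU\}&(q>1).\end{cases}$$

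An element $x\in G^F$ acts by $g\mapsto xgx^{-1}$, $h\mapsto xh$. Replacing $hU_w$ by $hBh^{-1}$ gives an equivariant map $\pi_w:\tilde{\mathbf X}_w\to\mathbf X_w$. Let $T_w$ be the kernel of

$$\lambda:T\to T,\qquad t\mapsto\dot w^{-1}t\dot w\,\tau(t)^{-1}.$$

It acts on $\tilde{\mathbf X}_w$ by $h\mapsto ht^{-1}$, and this action commutes with that of $G^F$. We take the kernel as a group scheme. This matters only when $q=1$ and $\lambda$ is inseparable; see 4.2.

*From now on we assume that $w$ is $\bullet$-elliptic, that $l(w)\le l(w')$ for every $\bullet$-conjugate $w'$ of $w$, and that $G$ is semisimple if $q=1$.* Our purpose is to give a short and direct proof of the following two results.

**Theorem 0.3.** *(a) All isotropy groups of $G^F$ on $\tilde{\mathbf X}_w$ are trivial.*

*(b) Every isotropy group of $G^F$ on $\mathbf X_w$ is conjugate in $G$ to a subgroup of $T_w(\mathbf k)$, which is finite and diagonalizable.*

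*(c) Both $\tilde{\mathbf X}_w$ and $\mathbf X_w$ are affine varieties.*

**Theorem 0.4.** *There is a linear action of $T_w$ on $\mathbf k^{l(w)}$, and there are isomorphisms of varieties*

$$G^F\backslash\tilde{\mathbf X}_w\cong\mathbf k^{l(w)},\qquad G^F\backslash\mathbf X_w\cong T_w\backslash\mathbf k^{l(w)}.$$

Each quotient is the affine variety defined by the invariant functions; we also check that its points are exactly the orbits. There is no restriction on the type of $G$, on $\bullet$, or on the characteristic.

**0.5.** Theorem 0.3 is [L, 0.3], except that for $q>1$ part (c) goes back to [DL], [OR], [H2]; see also [BR]. Theorem 0.4 is proved in [L, 0.4] for almost simple classical groups with $\bullet=1$, with quasi-isomorphisms in place of isomorphisms when $q>1$. It is conjectured there for all types.

The general case comes from the cross-section theorem of He and Lusztig [HL, 3.6], which extends a statement of Steinberg on Coxeter elements [St, 8.9]. Both [L] and [HL] depend on two substantial results about $W$: the minimal elements of an elliptic class are connected by cyclic shifts, and one of them is "good" in the braid monoid ([GP], [GM], [GKP], [H1]). He and Nie [HN] later proved these results without case analysis. Related cross-sections are constructed in [Se], [M], [Du].

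The simplest earlier proof of the cross-section theorem known to us is that of Nie, Tan and Yu [NTY]. It has four steps.

1. The element $w$ is moved by cyclic shifts into "good position", using the gradient flow and the induction of [HN].
2. Elements in good position are shown to be "convex", by an induction over eigenspaces.
3. The theorem is proved for convex elements, using a filtration of $U$.
4. The result is carried back to $w$ along the cyclic shifts, using [HL, 3.5].

The passage to another element is needed in that proof because $w$ itself need not be convex.

**0.6.** Here we work with the given $w$ only. In §1 we solve one linear equation to obtain a linear form $f$ on the span of the roots, and a count of local maxima shows that $f\ge0$ on the inversions of $w$. In §2 a matrix identity turns this into an inequality, 2.3(a), which gives both the injectivity of the cross-section map and a formula for its inverse. The theorems are deduced in §3 and §4. No cyclic shifts, braids, eigenspace decompositions or convex elements are used, and no result of the papers cited in 0.5 is assumed.

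Several ingredients have antecedents. The inequality in 1.3 is an analogue for $q=1$ of the affineness criterion [DL, 9.7]; that criterion was verified case by case, for suitably chosen minimal elements, in [OR] and [H2]. The count in 1.3 is a discrete form of Rolle's theorem, combined with the description of lengths by separating hyperplanes that underlies [HN]. The conjugation step in 2.4 is used in [NTY], one layer of the filtration at a time. The rule by which weights move in 2.3 resembles Malten's operator $\mathrm{cross}_w$ [M], which he controls through the braid monoid. The passage from the varieties to an action on $U$ is that of [DL, 1.12] and [L, 3.3]. What we believe to be new is the uniform proof of 1.3 and the use of $f$ in 2.3.

**0.7.** *Notation.* Let $\Phi\supset\Phi^+$ be the roots and the positive roots, $U_\alpha$ the root subgroups, and $V$ the real span of $\Phi$. Let $\mathrm{ht}:V\to\mathbf R$ be the linear form equal to $1$ on each simple root. Define an automorphism $\sigma$ of the character group of $T$ by $(\sigma\nu)(\tau(t))=\nu(t)^q$. Then $\sigma\Phi^+=\Phi^+$, $\tau(U_\alpha)=U_{\sigma\alpha}$, and $\sigma x\sigma^{-1}=x^\bullet$ for $x\in W$.

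Besides the basic structure theory of reductive groups, we use three standard facts.

(a) If $q>1$, the map $G\to G$, $h\mapsto h^{-1}F(h)$, is a finite étale principal $G^F$-bundle (Lang).

(b) If $X\to Y$ is a finite surjective morphism of varieties and $X$ is affine, then $Y$ is affine (Chevalley, [EGA, 6.7.1]).

(c) If a finite group scheme $H$ acts on an affine variety $X$, then $X\to\operatorname{Spec}\mathbf k[X]^H$ is finite and surjective, and its fibres are the $H(\mathbf k)$-orbits [Mu, §12].

## 1. A linear form

**1.1.** Let $\theta=\sigma w:V\to V$. It permutes $\Phi$. We split $\Phi^+$ into

$$\Phi'=\{\alpha\in\Phi^+;\ \theta\alpha\in\Phi^+\},\qquad\Phi''=\{\alpha\in\Phi^+;\ \theta\alpha\notin\Phi^+\}.$$

Thus $\Phi''$ is the inversion set of $w$, and $|\Phi''|=l(w)$. For $y=x^\bullet\in W$ we have $y^{-1}\theta y=\sigma w'$, where $w'=x^{-1}wx^\bullet$. Hence $\theta$ sends exactly $l(w')$ elements of $y\Phi^+$ outside $y\Phi^+$. The minimality of $l(w)$ therefore says:

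(a) *For every positive system $P\subset\Phi$, there are at least $l(w)$ roots $\beta\in P$ with $\theta\beta\notin P$.*

**1.2.** We recall why ellipticity implies:

(a) *$\theta$ has no nonzero fixed vector in $V$.*

Suppose that $\theta$ fixes $yv$, where $y\in W$ and $v\ne0$ is dominant. With $w'$ as in 1.1, we have $w'v=\sigma^{-1}v$. This vector is dominant and lies in $Wv$, so it equals $v$. Thus $w'$ belongs to the stabilizer of $v$, which is a proper standard parabolic subgroup and is $\bullet$-stable since $\sigma v=v$. This contradiction proves (a).

By (a) we may define $f=\mathrm{ht}\circ(1-\theta^{-1})^{-1}:V\to\mathbf R$. It satisfies

$$f(\theta v)=f(v)+\mathrm{ht}(\theta v)\qquad(v\in V).\tag{b}$$

**Lemma 1.3.** *We have $f(\alpha)\ge0$ for every $\alpha\in\Phi''$.*

No root has height $0$. So 1.2(b) shows that $f(\theta\alpha)\neq f(\alpha)$ for every root $\alpha$, and that

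$$\alpha\in\Phi''\iff f(\theta^{-1}\alpha)<f(\alpha)\ \text{ and }\ f(\theta\alpha)<f(\alpha).$$

In other words, $\Phi''$ is the set of local maxima of $f$ along the $\theta$-orbits in $\Phi$.

Choose a positive system $P$ on which $f\ge0$. Then $f\le0$ on $\Phi-P=-P$. To each $\beta\in P$ with $\theta\beta\notin P$ attach the longest string

$$\beta,\ \theta^{-1}\beta,\ \dots,\ \theta^{-k}\beta$$

contained in $P$. It is finite because the orbit of $\beta$ is finite and is not contained in $P$. Different $\beta$ give disjoint strings, and by 1.1(a) there are at least $l(w)$ strings.

In each string choose a root $\alpha$ at which $f$ is largest. Each of $\theta\alpha$, $\theta^{-1}\alpha$ lies either in the same string or in $-P$. In both cases $f(\theta^{\pm1}\alpha)\le f(\alpha)$, so $\alpha\in\Phi''$. Thus $P$ contains at least $l(w)=|\Phi''|$ elements of $\Phi''$, and hence all of them. The lemma is proved.

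**1.4.** As an illustration, take type $C_3$ with simple roots $e_1-e_2$, $e_2-e_3$, $2e_3$, and take $\sigma=1$, $w=s_3s_2s_3s_1s_2$. This is the example in [NTY] of a minimal elliptic element which is not convex. It sends $e_1,e_2,e_3$ to $-e_3,-e_2,e_1$, and $f$ takes the values $\frac32,\frac34,-1$ on $e_1,e_2,e_3$. So $f$ is positive on the five inversions $2e_1$, $2e_2$, $e_1+e_2$, $e_1-e_3$, $e_2-e_3$, although it is negative on the simple root $2e_3$.

## 2. The cross-section

**2.1.** Let $U'$ and $U''$ be the subgroups of $U$ whose sets of roots are $\Phi'$ and $\Phi''$. Then $U'=\dot w^{-1}U_w\dot w$, and multiplication $U'\times U''\to U$ is an isomorphism of varieties.

Define $\phi:G\to G$ by $\phi(x)=\tau(\dot wx\dot w^{-1})$. Since $\phi(U_\alpha)=U_{\theta\alpha}$, we have $\phi(U')\subset U$. So $U'$ acts on $U$ by

$$a*u=a\,u\,\phi(a)^{-1}.$$

**2.2.** Let $\mathfrak g=\bigoplus_\nu\mathfrak g_\nu$ be the weight decomposition of the Lie algebra of $G$. The algebra $E=\operatorname{End}(\mathfrak g)$ is graded by the root lattice: $E_\chi$ consists of the maps sending each $\mathfrak g_\nu$ into $\mathfrak g_{\nu+\chi}$.

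For $x\in U$ put $[x]=\operatorname{Ad}(x)-1\in E$. Let $S(x)$ be the set of $\chi$ for which the $E_\chi$-component of $[x]$ is nonzero. We note three properties.

(a) *If $x$ is a product of elements of the groups $U_\alpha$ with $\alpha\in R\subset\Phi^+$, then each $\chi\in S(x)$ is a nonempty sum of elements of $R$, repetitions being allowed.*

(b) *For $a\in U'$ we have $S(\phi(a))=\theta S(a)$.*

(c) *For $x\in U$, the set $S(x)$ is empty only if $x=1$.*

Property (a) holds because $\operatorname{Ad}(U_\alpha)\subset1+\sum_{n\ge1}E_{n\alpha}$.

For (b), let $\psi=\operatorname{Ad}(d\dot w)$ if $q=1$. If $q>1$, let $\psi=F\circ\operatorname{Ad}(\dot w)$, where $F$ now denotes the semilinear Frobenius map of the induced $F_q$-structure on $\mathfrak g$. In both cases $\psi$ is an additive bijection of $\mathfrak g$, it maps $\mathfrak g_\nu$ onto $\mathfrak g_{\theta\nu}$, and $\operatorname{Ad}(\phi(a))=\psi\operatorname{Ad}(a)\psi^{-1}$. This gives (b).

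Property (c) holds because an element of $G$ acting trivially on $\mathfrak g$ is central, hence lies in $T$.

For $a\in U'$ we set

$$m(a)=\min\{f(\chi);\ \chi\in S(a)\},\qquad m(1)=\infty.$$

Let $M$ be the maximum of $|f(\chi)|$ over the finitely many $\chi$ with $E_\chi\ne0$. By (c),

(d) *$-M\le m(a)\le M$ for every $a\ne1$.*

**2.3.** The following inequality is the main point.

(a) *If $a,a_1\in U'$ and $b,b_1\in U''$ satisfy $a_1b_1=b\,\phi(a)$, then $m(a_1)\ge m(a)+1$.*

Applying $\operatorname{Ad}$ to $a_1=b\,\phi(a)\,b_1^{-1}$ gives

$$[a_1]=[bb_1^{-1}]+\operatorname{Ad}(b)\,[\phi(a)]\,\operatorname{Ad}(b_1^{-1}).$$

Let $\chi\in S(a_1)$. By 2.2(a), the form $\mathrm{ht}\circ\theta$ is positive on $S(a_1)$ and negative on $S(bb_1^{-1})$. So $\chi\notin S(bb_1^{-1})$, and $\chi$ must occur in the last term. By 2.2(a),(b) it follows that

$$\chi=\theta\chi_0+\nu,$$

where $\chi_0\in S(a)$ and $\nu$ is a sum, possibly empty, of elements of $\Phi''$. We have $f(\nu)\ge0$ by Lemma 1.3, and $\mathrm{ht}(\theta\chi_0)\ge1$ by 2.2(a). Hence, by 1.2(b),

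$$f(\chi)=f(\chi_0)+\mathrm{ht}(\theta\chi_0)+f(\nu)\ge m(a)+1.$$

This proves (a).

**Proposition 2.4.** *The map $\Xi:U'\times U''\to U$, $(a,b)\mapsto a*b$, is an isomorphism of varieties.*

Suppose that $a\in U'$, $b,b'\in U''$ and $a*b=b'$. Then $ab=b'\phi(a)$, so $m(a)\ge m(a)+1$ by 2.3(a). This forces $a=1$. Since $*$ is an action, $\Xi$ is injective.

For $u\in U$ define $u_n\in U$, $a_n\in U'$, $b_n\in U''$ for $n\ge0$ by

$$u_0=u,\qquad u_n=a_nb_n,\qquad u_{n+1}=b_n\,\phi(a_n).$$

Each of these is a morphism in $u$, and $u_n=a_n*u_{n+1}$. By 2.3(a) we have $m(a_{n+1})\ge m(a_n)+1$.

Fix an integer $N>2M$. By 2.2(d) we get $m(a_N)\ge N-M>M$, and so $a_N=1$ for every $u$. Therefore

$$u=(a_0a_1\cdots a_{N-1})*b_N.$$

Thus the morphism $u\mapsto(a_0a_1\cdots a_{N-1},\,b_N)$ is a right inverse of $\Xi$. As $\Xi$ is injective, it is also a left inverse. The proposition is proved.

## 3. Proof of Theorem 0.3

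**3.1.** We define an affine variety $\mathcal G$ and a morphism $L:\mathcal G\to G$ by

$$\mathcal G=D\times G,\quad L(g,h)=h^{-1}ghd^{-1}\quad(q=1);\qquad\mathcal G=G,\quad L(h)=h^{-1}F(h)\quad(q>1).$$

The group $G^F$ acts on $\mathcal G$ on the left by the formulas of 0.2. The group $G$ acts on the right by right multiplication on $h$. The two actions commute, and

$$L(yx)=x^{-1}L(y)\,\tau(x)\qquad(y\in\mathcal G,\ x\in G).$$

The map $L$ is a principal $G^F$-bundle, and in particular it is smooth. For $q>1$ this is 0.7(a). For $q=1$ it holds because $y\mapsto(h,L(y))$ is an isomorphism $\mathcal G\to G\times G$.

By definition, $\tilde{\mathbf X}_w=L^{-1}(\dot wU)/U_w$.

**3.2.** Let $Z=L^{-1}(\dot wU'')$, a closed $G^F$-stable subvariety of $\mathcal G$. Define $p:Z\to U''$ by $L(z)=\dot w\,p(z)$. We show:

(a) *The natural $G^F$-equivariant map $Z\to\tilde{\mathbf X}_w$ is an isomorphism, and $p$ is a principal $G^F$-bundle.*

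Let $y\in\mathcal G$ satisfy $L(y)=\dot wu$ with $u\in U$. For $v\in U_w$ put $a=\dot w^{-1}v\dot w\in U'$. Then $\tau(v)=\phi(a)$, so

$$L(yv)=\dot w\,(a^{-1}*u).$$

By Proposition 2.4 there is exactly one $v\in U_w$ with $yv\in Z$, and this $v$ is a morphism in $y$. The morphism $y\mapsto yv$ is constant on $U_w$-orbits, so it descends to an inverse of $Z\to\tilde{\mathbf X}_w$. The assertion about $p$ follows from 3.1. This proves (a).

If $t\in T_w$ and $L(y)=\dot wu$, then $L(yt^{-1})=\dot w\,\tau(t)u\,\tau(t)^{-1}$. Hence:

(b) *$Z$ is stable under $T_w$, the isomorphism in (a) is $T_w$-equivariant, and $p$ is equivariant for the action $t:b\mapsto\tau(t)b\,\tau(t)^{-1}$ on $U''$.*

**3.3.** We show:

(a) *$T_w$ is finite, and $\pi_w$ is a principal $T_w$-bundle (for the flat topology). In particular $\pi_w$ is finite and surjective.*

First, $\lambda$ is an isogeny. If $q>1$, its differential is the invertible map $\operatorname{Ad}(\dot w)^{-1}$. If $q=1$, the characters of $T$ form a lattice in $V$, and $\lambda$ acts on them by $\sigma^{-1}(\theta-1)$, which is injective by 1.2(a). So $\lambda:T\to T$ is a principal bundle under the finite group scheme $T_w$.

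Next, $\mathcal O_w=G/TU_w$, so $G/U_w\to\mathcal O_w$ is a principal $T$-bundle. Pull it back along the map $\mathbf X_w\to\mathcal O_w$ given by the pair of Borel subgroups in 0.1. We obtain the principal $T$-bundle

$$Y=L^{-1}(\dot wB)/U_w\longrightarrow\mathbf X_w.$$

The condition $L(y)\in\dot w\,e(y)\,U$ defines a morphism $e:Y\to T$ such that $e(yt^{-1})=\lambda(t)e(y)$ for $t\in T$. We have $\tilde{\mathbf X}_w=e^{-1}(1)$, and this holds as schemes because $L$ is smooth.

Over an open subset $O\subset\mathbf X_w$ on which $Y$ has a section $s$, we therefore have

$$\pi_w^{-1}(O)\cong\{(o,t)\in O\times T;\ \lambda(t)=e(s(o))^{-1}\}.$$

This is a pull-back of $\lambda$. Such open subsets cover $\mathbf X_w$, so (a) follows.

**3.4.** We identify $\tilde{\mathbf X}_w$ with $Z$ by 3.2(a). An element $x\in G^F$ fixing a point of $Z$ satisfies $xh=h$, where $h$ is the $G$-component of that point. So $x=1$, which proves 0.3(a).

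By 3.3(a), every point of $\mathbf X_w$ has the form $\pi_w(z)$ with $z\in Z$. If $x\in G^F$ fixes $\pi_w(z)$, then $xz=zt$ for some $t\in T_w(\mathbf k)$. Comparing $G$-components gives $x=hth^{-1}$, where $h$ depends only on $z$. This proves 0.3(b).

Finally, $Z$ is affine because it is closed in $\mathcal G$. By 3.3(a) and 0.7(b), $\mathbf X_w$ is affine as well. This proves 0.3(c).

## 4. Proof of Theorem 0.4

**4.1.** Write $U''$ as the product of its $l(w)$ root subgroups, in a fixed order. This identifies $U''$ with $\mathbf k^{l(w)}$, and the action of $T_w$ in 3.2(b) becomes diagonal.

By 3.2(a), the fibres of $p$ are the $G^F$-orbits in $\tilde{\mathbf X}_w=Z$, and $\mathbf k[Z]^{G^F}=\mathbf k[U'']$. This gives the first isomorphism of Theorem 0.4.

By 3.3(a) we have $\mathbf k[\mathbf X_w]=\mathbf k[Z]^{T_w}$. Since the two actions commute,

$$\mathbf k[\mathbf X_w]^{G^F}=\bigl(\mathbf k[Z]^{G^F}\bigr)^{T_w}=\mathbf k[U'']^{T_w}.$$

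By 0.7(c), the map $Z\to T_w\backslash U''$ is surjective and its fibres are the orbits of $G^F\times T_w(\mathbf k)$. Hence the induced map $\mathbf X_w\to T_w\backslash U''$ is surjective and its fibres are the $G^F$-orbits. This gives the second isomorphism, and Theorem 0.4 is proved.

**4.2.** The group scheme $T_w$ is reduced if $q>1$, and also if $q=1$ and $\det(1-\theta)$ is nonzero in $\mathbf k$. In these cases it is just the finite group $T_w(\mathbf k)$.

In the remaining case, 4.1 gives a finite bijective morphism $T_w(\mathbf k)\backslash\mathbf k^{l(w)}\to G\backslash\mathbf X_w$, but the two varieties need not be isomorphic. For example, take $G=D=PGL_3$ in characteristic $3$, with $w$ a Coxeter element. Then $T_w\cong\mu_3$ acts on $\mathbf k^2$ with weights $1,2$, so $G\backslash\mathbf X_w$ is singular, while $T_w(\mathbf k)$ is trivial. Thus the convention of 0.2 is necessary for the second isomorphism in Theorem 0.4 to hold in all characteristics.
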